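\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{longtable}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newenvironment{psmallmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title{Paramodular forms of levels $5$ and $7$ and the Weierstrass function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Williams' theorems on the generators and relations of the graded rings of paramodular forms of levels $5$ and $7$. The leading Fourier--Jacobi coefficients are described by powers of the ideal $(\wp',\wp'')$ in the polynomial ring $\C[\wp,\wp',\wp'']$. One argument covers both levels. It yields $3N$ generators and $\binom{3N-3}{2}-N-2$ relations in level $N$, without Hilbert modular forms, dimension formulas or machine computation.
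\end{abstract}

\maketitle

\section{Introduction}

The paramodular group $K(N)$ is the stabilizer in $\mathrm{Sp}_4(\mathbb{Q})$ of the column lattice $\ZZ\oplus\ZZ\oplus\ZZ\oplus N\ZZ$. Its modular forms of integral weight make up a graded ring $M_*(K(N))$. This ring was determined by Igusa \cite{Ig} for $N=1$, by Ibukiyama and Onodera \cite{IO} for $N=2$ and by Dern \cite{D} for $N=3$; see \cite{A2,IPY} for $N=4$. Williams \cite{W} settled the levels $5$ and $7$.

The proof in \cite{W} restricts paramodular forms to the Humbert surfaces of discriminants $1,4,5$ and $8$. It uses the rings of modular forms on these surfaces to match the restrictions, and then divides by Borcherds products. There are three such reductions in each level. The relations are found by computer from Fourier expansions, as is the redundancy of five generators in level $7$. Their completeness is checked against Ibukiyama's dimension formula \cite{I}.

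Another approach is due to Aoki \cite{A1}. If the Fourier--Jacobi series of a Fricke eigenform begins with its $m$th term, then that term is $\Delta^m$ times a weak Jacobi form. Aoki derived Igusa's theorem from this observation. It was applied to $N\le4$ by Ibukiyama, Poor and Yuen \cite{IPY}, and to orthogonal groups of root lattices by Wang and Williams \cite{WW}. For $N=5$, however, not every weak Jacobi form occurs in this way, and for $N>5$ the resulting dimension bound diverges (\cite{IPY}, section 3).

We show that one more symmetry of the Fourier coefficients makes Aoki's method exact for $N=5,7$. When a weak Jacobi form is written in terms of $\wp,\wp',\wp''$, the extra condition becomes membership in a power of the ideal $(\wp',\wp'')$. The ring of leading coefficients has a regular sequence whose quotient has dimension only $4N$, and the relations can be read off from this quotient. In this way we obtain the main results of \cite{W}, with the same generators. Here $\EE_k$ denotes the paramodular Eisenstein series, and subscripts are weights.

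\begin{thm}[Williams]\label{thm5}
The ring $M_*(K(5))$ has a minimal presentation with the $15$ generators
$$\EE_4,b_5,\EE_6,g_6,g_7,g_8,b_8,h_9,g_{10},h_{10},h_{11},b_{12},h_{12},b_{14},h_{16}$$
and $59$ relations, whose weights range from $13$ to $32$.
\end{thm}

\begin{thm}[Williams]\label{thm7}
The ring $M_*(K(7))$ has a minimal presentation with the $21$ generators
$$\EE_4,b_4,g_5,\EE_6,b_6,g_6,b_7,g_7,g_8,h_8,b_9,h_9,b_{10},g_{10},h_{11},b_{12}^{sym},b_{12}^{anti},b_{13},h_{14},h_{15},h_{16}$$
and $144$ relations, whose weights range from $10$ to $32$.
\end{thm}

In both theorems the $b_k$ are Borcherds products, the $g_k$ are Gritsenko lifts, and the $h_k$ are holomorphic quotients of monomials in these. They are constructed in sections 5 and 6, where it only remains to compare their leading coefficients with a basis found in section 4. From the theory of modular forms we use the two lifts, as stated in section 3, and the structure theorem for weak Jacobi forms \cite{EZ}. No result of \cite{W} is used.

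\section{Notation}

Throughout, $N\in\{5,7\}$ and $d=(N-3)/2\in\{1,2\}$, so that $2N=4d+6$.

Points of the Siegel upper half-space are written $\Omega=\begin{psmallmatrix}\tau&z\\z&w\end{psmallmatrix}$, and $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iz}$, $s=e^{2\pi iw}$. We abbreviate $\zeta^b+\zeta^{-b}$ to $\zeta^{\pm b}$. The extension of $K(N)$ by the Fricke involution $V_N:(\tau,z,w)\mapsto(Nw,-z,\tau/N)$ is $K(N)^+$. The Humbert surface of primitive discriminant $D$ is $\HH_D$. Since $N$ is prime, it is irreducible modulo $K(N)^+$ (\cite{GN}, section 1.3). In particular $\HH_1$ and $\HH_4$ are the orbits of $\{z=0\}$ and $\{z=1/2\}$.

We write $R=\C[E_4,E_6]$ for the ring of elliptic modular forms and $\Delta\in R$ for the discriminant. Finally
$$\theta_1(\tau,z)=(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}\frac{(1-q^n\zeta)(1-q^n\zeta^{-1})}{(1-q^n)^2},\qquad\theta_b(\tau,z)=\theta_1(\tau,bz).$$

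\section{Fourier--Jacobi coefficients of paramodular forms}

A form $F\in M_k(K(N))$ has expansions
$$F(\Omega)=\sum_{a,c\ge0}\ \sum_{b^2\le4Nac}\alpha(a,b,c)q^a\zeta^bs^{Nc}=\sum_{c\ge0}\phi_c(\tau,z)s^{Nc},$$
where $\phi_c$ is a Jacobi form of weight $k$ and index $Nc$. If $F\ne0$, its \textbf{order} is the least $m$ with $\phi_m\ne0$, and $\phi_m$ is its \textbf{leading coefficient}. We say that $F$ has \textbf{parity} $\delta\in\{0,1\}$ if $F|V_N=(-1)^{k+\delta}F$, or equivalently
\begin{equation}\label{swap}
\alpha(a,b,c)=(-1)^\delta\alpha(c,b,a).
\end{equation}
Parity is a $\ZZ/2\ZZ$-grading of $M_*(K(N))$.

The first inequality below is Aoki's (see \cite{IPY}, Lemma 3.2). The second comes from a single element of $\Gamma^0(N)$. Symmetries of this kind are also the basis of the numerical method of Jacobi restriction \cite{BPY,IPY}.

\begin{lem}\label{support}
Let $F$ have order $m$ and parity $\delta$. If $\alpha(a,b,m)\ne0$, then
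$$a\ge m+\delta\qquad\text{and}\qquad2a-b\ge\delta-(d+1)m.$$
\end{lem}

\begin{proof}
Put $h=d+1=(N-1)/2$ and $U=\begin{psmallmatrix}2&N\\-1&-h\end{psmallmatrix}\in\mathrm{SL}_2(\ZZ)$. The map $\Omega\mapsto U\Omega U^T$ comes from $K(N)$, so $F(U\Omega U^T)=F(\Omega)$. On coefficients this reads
$$\alpha(a,b,c)=\alpha(c+2\ell,\ b+2N\ell,\ a+h\ell),\qquad\ell=2a-b+hc.$$
Take $c=m$. By \eqref{swap}, the first index of any nonzero coefficient is at least $m$. Hence $a\ge m$ and $\ell\ge0$. If equality holds in either, then $\alpha(a,b,m)=\alpha(m,b,a)$, and \eqref{swap} forces $\delta=0$.
\end{proof}

We construct forms with the following two lifts, due to Gritsenko and to Borcherds \cite{B}. The statements are those of \cite{GN} and of \cite{GPY}, section 3.

The \textbf{Gritsenko lift} of a nonzero Jacobi cusp form $\phi$ of weight $k$ and index $N$ is
\begin{equation}\label{grit}
\sum_{m\ge1}\Big(m^{-1}\sum_{ac=m}\ \sum_{b\bmod c}a^k\phi\Big(\frac{a\tau+b}{c},az\Big)\Big)s^{Nm}\in M_k(K(N)).
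\end{equation}
It has parity $0$ and leading coefficient $\phi$. The Eisenstein series $\EE_4,\EE_6$ are the lifts of the Jacobi Eisenstein series. They have parity $0$, order $0$ and leading coefficients $E_4,E_6$.

Let $\Psi=\sum c(a,b)q^a\zeta^b$ be a weakly holomorphic Jacobi form of weight $0$ and index $N$ with integral coefficients. Suppose that $\nu=\frac1{24}\sum_bc(0,b)$ and $\frac12\sum_{b>0}b\,c(0,b)$ are integers. As $N$ is prime, $c(a,b)=c[b^2-4Na]$ depends only on the discriminant. The \textbf{Borcherds product} of $\Psi$ is a meromorphic paramodular form of weight $c(0,0)/2$, without character on $K(N)$, with
$$\text{divisor }\sum_{D>0}\sum_{j\ge1}c[j^2D]\,\HH_D,\qquad\text{leading coefficient }\Delta^\nu\prod_{b>0}\theta_b^{c(0,b)},$$
and parity $\sum_{a>0}\sigma_0(a)c(-a,0)$ mod $2$. This lift takes sums to products. Every discriminant is represented with $0\le b\le N$, and $N^2<8N$, so the divisor is determined by the terms of $\Psi$ with $a\le1$.

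\begin{ex}\label{leech}
There is a Borcherds product of weight $12$ and parity $1$ with leading coefficient $\Delta$, whose divisor is $3\HH_5+\HH_{20}$ for $N=5$ and $\HH_8+\HH_{28}$ for $N=7$. It is a pullback of Borcherds' form $\Phi_{12}$, as in \cite{GN}, Remark 4.4.

To construct it, choose vectors $\lambda_4,\lambda_6$ of norms $4,6$ in the Leech lattice $\Lambda$ with $(\lambda_4,\lambda_6)=d-4$. In the usual coordinates \cite{CS} one can take $\sqrt8\lambda_6=(5,1^{23})$ and $\sqrt8\lambda_4=(-4,\mp4,0^{22})$. Then $\kappa=\lambda_6+2\lambda_4$ has norm $2N$, and we lift
$$\Psi=\Delta^{-1}\sum_{\lambda\in\Lambda}q^{(\lambda,\lambda)/2}\zeta^{(\lambda,\kappa)}=q^{-1}+24+\Big(324+\sum_{(\lambda,\lambda)=4}\zeta^{(\lambda,\kappa)}\Big)q+O(q^2).$$
For $b\ge0$, the term $q\zeta^b$ has positive discriminant exactly when $b\ge d+4$. If $\lambda$ contributes to such a term, then $x=\kappa-2\lambda$ has norm at most $6$. The norms of the two vectors $(x\pm\lambda_6)/2\in\Lambda$ add up to at most $6$, so one of them is zero. Hence $\lambda=\lambda_4$ or $\lambda=\lambda_4+\lambda_6$, and $b=d+4$. The second vector has norm $4$ only for $N=5$. Thus the nonzero $c[D]$ with $D>0$ are $c[20]=1$, $c[5]=2$ for $N=5$, and $c[28]=c[8]=1$ for $N=7$.
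\end{ex}

\section{A ring of elliptic functions}

Let $\wp(\tau,z)$ be the Weierstrass function. We give weights $2,3,4$ to
$$X=12(2\pi i)^{-2}\wp,\qquad Y=(2\pi i)^{-3}\wp',\qquad Z=(2\pi i)^{-4}\wp'',$$
and put $S=\C[X,Y,Z]$ and $\psi=(XY^2-Z^2)/4$. The differential equations of $\wp$ and the classical formulas for the second and third division polynomials read
\begin{equation}\label{weier}
E_4=X^2-24Z,\qquad432Y^2=X^3-3E_4X+2E_6,\qquad\theta_2=-Y\theta_1^4,\qquad\theta_3=\psi\theta_1^9.
\end{equation}
Thus $S$ is a polynomial ring which is free over $R$ on the monomials $X^j$ and $X^jY$. We call these monomials $\mu_0,\mu_2,\mu_3,\dots$, where $\mu_i$ has weight $i$ and a pole of order $i$ at $z=0$. The substitution
$$\varpi:(X,Y,Z)\longmapsto(12u^2,-2u^3,6u^4)$$
identifies $S/(E_4,E_6)$ with $\C[u^2,u^3]$.

By \cite{EZ}, Theorems 9.3 and 9.4, the weak Jacobi forms are generated over $R$ by $\theta_1^2$, $X\theta_1^2$ and $\theta_2$. So the weak Jacobi forms of index $n$ are exactly the products $f\theta_1^{2n}$, where $f\in S$ is homogeneous with a pole of order at most $2n$.

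Let $I=(Y,Z)\subset S$, with the convention $I^e=S$ for $e\le0$, and define the graded $R$-modules
$$L(e,n)=\{f\in I^e:\ f\text{ has a pole of order at most }n\text{ at }z=0\}.$$
For a Fourier series on the domain $1<|\zeta|<|q|^{-1}$, let $v$ be the least value of $2a-b$ among its terms $q^a\zeta^b$. This is the least total degree in the variables $\xi_1=\zeta^{-1}$ and $\xi_2=q\zeta$. The functions $\Delta$ and $\theta_1^2$ are $\xi_1\xi_2$ and $\xi_1^{-1}$ times invertible power series in $\xi_1,\xi_2$, so $v(\Delta)=2$ and $v(\theta_1^2)=-1$.

\begin{lem}\label{adic}
A homogeneous $f\in S$ lies in $I^e$ if and only if $v(f)\ge e$. In particular $\Delta\in I^2$.
\end{lem}

\begin{proof}
The Fourier series of $\wp$ is
$$\frac X{12}=\frac1{12}+\sum_{n\ge0}\Big(\frac{q^n\xi_1}{(1-q^n\xi_1)^2}+\frac{q^n\xi_2}{(1-q^n\xi_2)^2}\Big)-2\sum_{n\ge1}\frac{q^n}{(1-q^n)^2},\qquad q=\xi_1\xi_2.$$
So the terms of least degree in $X,Y,Z$ are $1$, $\xi_2-\xi_1$ and $\xi_2+\xi_1$. The last two are independent linear forms. In a fixed weight a monomial $X^iY^jZ^l$ is determined by $(j,l)$, so there is no cancellation, and $v(f)$ is the least $j+l$ which occurs in $f$.
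\end{proof}

Let $T$ and $y$ be symbols of weights $12-2N$ and $12$, and define
$$A=\bigoplus_{m\ge0,\ \delta\in\{0,1\}}A_m^\delta\ \subset\ S[T,y]/(y^2-\Delta^2),\qquad A_m^\delta=L(dm-\delta,2Nm)\,T^my^\delta.$$
This is a subring because $\Delta\in L(2,0)$. It is graded by weight, by the order $m$ and by the parity $\delta$. We let $fT^my^\delta$ stand for the weak Jacobi form $f\cdot(\Delta\theta_1^{2N})^m\Delta^\delta$. This assignment is multiplicative, and it is injective on each $A_m^\delta$.

\begin{prop}\label{leading}
(i) The leading coefficient of a paramodular form of order $m$ and parity $\delta$ is represented by an element of $A_m^\delta$, which we call its \textbf{leading term}.

(ii) For every nonzero homogeneous $f\in L(d,2N)$ there is a Gritsenko lift $\GG(f)$ with leading term $fT$. If $f$ has weight $i\le2N$ and is divisible by $Y^j$, where $j\le2N-i$, then $\GG(f)$ vanishes to order at least $2N-i$ on $\HH_1$ and at least $j$ on $\HH_4$.
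\end{prop}

\begin{proof}
(i) By the first inequality of Lemma~\ref{support}, $\phi_m/\Delta^{m+\delta}$ is a weak Jacobi form. So $\phi_m=f\Delta^{m+\delta}\theta_1^{2Nm}$, where $f\in S$ has a pole of order at most $2Nm$. The second inequality gives
$$v(f)\ge\delta-(d+1)m-2(m+\delta)+Nm=dm-\delta,$$
and Lemma~\ref{adic} applies.

(ii) The terms $q^a\zeta^b$ of $\phi=f\Delta\theta_1^{2N}$ satisfy $a\ge1$ and $2a-b\ge d+2-N=-d-1$. To show that $\phi$ is a cusp form we may assume $0\le b\le N$. If $a=1$ then $b^2\le(d+3)^2<4N$, and if $a\ge2$ then $b^2\le N^2<4Na$. So $\phi$ has a Gritsenko lift. Moreover $\phi$ vanishes to order at least $2N-i$ at $z\in\ZZ$, and to order at least $j$ at $z\in\frac12+\ZZ$, where $Y=0$. The last claim now holds term by term in \eqref{grit}.
\end{proof}

\textbf{Bases.} We now determine the structure of $A$. By \eqref{weier}, $S/(Y)=\C[X,Z]$ is free over $R$ on $1,X,Z$. For $e\ge0$ we have the exact sequence
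\begin{equation}\label{exact}
0\longrightarrow I^{e-1}\stackrel{Y}{\longrightarrow}I^e\longrightarrow Z^e\C[X,Z]\longrightarrow0,
\end{equation}
whose last term is free over $R$ on $Z^e,XZ^e,Z^{e+1}$.

\begin{lem}\label{basis}
Let $e\ge0$ and $n\ge4e+4$. Then $L(e,n)$ is free of rank $n$ over $R$, with basis
$$Y^e\mu_i\quad(i=0,2,3,\dots,n-3e),\qquad Y^jf\quad\big(0\le j<e,\ \ f\in\{Z^{e-j},XZ^{e-j},Z^{e-j+1}\}\big).$$
Here $\mu_i$ may be replaced by any element of weight $i$ with nonzero image under $\varpi$. Each $f$ may be replaced by any homogeneous element of $I^{e-j}$ which is a nonzero scalar multiple of $f$ modulo $Y$.
\end{lem}

\begin{proof}
For $e=0$ this holds because the $\mu_i$ have distinct pole orders, and the replacements amount to a triangular change of basis. For $e\ge1$, the sequence \eqref{exact} restricts to
$$0\longrightarrow L(e-1,n-3)\stackrel{Y}{\longrightarrow}L(e,n)\longrightarrow Z^e\C[X,Z]\longrightarrow0.$$
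This is exact on the right because $Z^e,XZ^e,Z^{e+1}$ have weight at most $n$, and the pole order never exceeds the weight. The claim follows by induction on $e$.
\end{proof}

Put $\bar A=A/(E_4,E_6)$ and $Q_e=I^e/(E_4,E_6)I^e$. The sum $Q=\bigoplus_{e\in\ZZ}Q_e$ is a graded ring, and $\varpi$ induces a homomorphism $Q\to\C[u^2,u^3]$. Letting $n\to\infty$ in Lemma~\ref{basis} gives a basis of $Q_e$ for $e\ge0$, while $Q_{-1}$ has the basis $\mu_i$. The basis elements outside $L(dm-\delta,2Nm)$ are mapped by $\varpi$ to nonzero monomials of distinct degrees greater than $2Nm$. Therefore
\begin{equation}\label{Abar}
\bar A_m^\delta=\{f\in Q_{dm-\delta}:\ \deg\varpi(f)\le2Nm\},\qquad\dim\bar A_0^\delta=1,\qquad\dim\bar A_m^\delta=2Nm\ \ (m\ge1).
\end{equation}
Products in $\bar A$ are computed in $Q$ if one factor has parity $0$. If both have parity $1$ then the product is zero. Indeed $fT^my\cdot f'T^{m'}y=\Delta\cdot(\Delta ff'T^{m+m'})$, and the term in parentheses lies in $A$ because $\Delta\in I^2$.

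\medskip
\textbf{A regular sequence.} Consider the following elements of $\bar A_1^0\subset Q_d$:
$$\beta=Y^d,\qquad\gamma=Z^d+Y^d\mu_{d+6},\qquad x_1=Y^dX,\qquad x_2=Y^d\mu_{d+5}.$$
Note that $\deg\varpi(\gamma)=2N$. The quotient $B=\bar A/(\beta,\gamma)$ is graded by order and parity, though not by weight. The next lemma is modelled on Castelnuovo's base-point-free pencil trick.

\begin{lem}\label{pencil}
(i) The sequence $E_4,E_6,\beta,\gamma$ is regular on $A$. For either parity, $B_m^\delta$ has dimension $1,2N-2,1$ for $m=0,1,2$, and is zero for $m\ge3$.

(ii) In $B$ we have $x_1^2=0$ and $x_1x_2y\ne0$.

(iii) The $2d$ elements $X^iY^jZ^{d-1-j}Ty$, with $i\in\{0,1\}$ and $0\le j<d$, give a basis of $B_1^1/yB_1^0=\bar A_1^1/y\bar A_1^0$.
\end{lem}

\begin{proof}
Let $\bar Y,\bar Z\in Q_1$ be the classes of $Y,Z$. The sequence \eqref{exact} splits over $R$, so it stays exact modulo $(E_4,E_6)$. Hence for $e\ge0$ both maps
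$$\bar Y:Q_{e-1}\longrightarrow Q_e,\qquad\bar Z:Q_e/\bar YQ_{e-1}\longrightarrow Q_{e+1}/\bar YQ_e$$
are injective. We claim:
\begin{equation}\label{syz}
\text{if }e\ge d-1,\ f,g\in Q_e\text{ and }\gamma f=\beta g,\text{ then }f=\beta h\text{ and }g=\gamma h\text{ for some }h\in Q_{e-d}.
\end{equation}
Indeed, the hypothesis gives $\bar Z^df\in\bar Y^dQ$. Suppose that $f=\bar Y^jf'$ with $j<d$, so that $f'\in Q_{e-j}$ and $e-j\ge0$. Cancelling $\bar Y^j$ gives $\bar Z^df'\in\bar YQ$, and hence $f'\in\bar YQ$. After $d$ steps we find $f=\beta h$, and cancelling $\beta$ gives $g=\gamma h$.

(i) The ring $A$ is free over $R$, and multiplication by $\beta=\bar Y^d$ is injective on $\bar A$. Suppose $\gamma f=\beta g$ with $f,g\in\bar A_m^\delta$. If $m=0$ then $f,g$ are constants, and applying $\varpi$ shows $f=0$. If $m\ge1$ then \eqref{syz} applies, and $\deg\varpi(h)=\deg\varpi(g)-2N\le2N(m-1)$. By \eqref{Abar} we have $h\in\bar A_{m-1}^\delta$, so $f\in\beta\bar A$. Thus the sequence is regular, and
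$$\sum_m\dim B_m^\delta\,t^m=(1-t)^2\Big(1+\sum_{m\ge1}2Nm\,t^m\Big)=1+(2N-2)t+t^2.$$

(ii) We have $x_1^2=\beta\cdot Y^dX^2$ with $Y^dX^2\in\bar A_1^0$. Next, $x_1x_2y=\beta g_0$, where $g_0\in Q_{d-1}$ is the class of $Y^dX\mu_{d+5}$, and $\deg\varpi(g_0)=2N+1$. Suppose that $x_1x_2y=\beta g+\gamma f$ with $f,g\in\bar A_1^1$. Then \eqref{syz} gives $g_0-g=\gamma h$, so $\varpi(h)$ has degree $1$. This is impossible in $\C[u^2,u^3]$.

(iii) The two quotients agree because $\beta y,\gamma y\in y\bar A_1^0$. They are obtained by reducing $L(d-1,2N)/L(d,2N)$ modulo $(E_4,E_6)$. Now $I^{d-1}/I^d$ is free over $S/I=\C[X]$ on the $Y^jZ^{d-1-j}$, and $E_4,E_6$ act on it as $X^2,X^3$. So the $2d$ monomials generate it over $R$ and form a basis modulo $(E_4,E_6)$. They lie in $L(d-1,2N)$, whence $L(d-1,2N)/L(d,2N)=I^{d-1}/I^d$.
\end{proof}

\textbf{Generators and relations.} A \textbf{standard system} in $A$ is a family which consists, up to nonzero scalars, of the $3+2N+2d=3N$ elements
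$$E_4,\ E_6,\ y,\qquad f_1T,\dots,f_{2N}T,\qquad y_1=f_1'Ty,\ \dots,\ y_{2d}=f_{2d}'Ty.$$
Here the $f_i$ form a homogeneous $R$-basis of $L(d,2N)$, and the $f_j'$ are homogeneous and congruent modulo $I^d$ to the monomials in Lemma~\ref{pencil}(iii). The $f_iT$ have weight at most $12$. The $y_j$ have weights greater than $12$, and the largest is $16$.

Fix a standard system. Let $P$ be the polynomial ring with one variable for each member, graded by weight, order and parity. Let $\mm$ be the ideal generated by the variables and let $J$ be the kernel of $P\to A$. Put
$$r_N=\binom{3N-3}{2}-N-2,\qquad\text{so that}\quad r_5=59,\quad r_7=144.$$

\begin{prop}\label{presA}
The map $P\to A$ is surjective and $J\subset\mm^2$. The ideal $J$ is generated by $r_N$ elements, homogeneous for all three gradings, whose quadratic parts are linearly independent. The largest of their weights is $32$, and those of weight less than $16$ have order at least $2$.
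\end{prop}

\begin{proof}
We first present $B$. By Lemma~\ref{pencil}(ii), $x_1y$ and $x_2y$ are linearly independent. By (iii), multiplication by $y$ has rank $2N-2-2d=N+1$ on $B_1^0$. Extend $x_1,x_2$ to a basis $x_1,\dots,x_{2N-2}$ of $B_1^0$ such that $x_iy=0$ for $i>N+1$. By Lemma~\ref{pencil}, $B$ has the basis
$$1,\quad x_i,\quad x_1x_2,\qquad y,\quad x_iy\ \ (i\le N+1),\quad y_j,\quad x_1x_2y.$$
So there are constants $c_{ij},c_{ij}'$, with $c_{11}=0$ and $c_{12}=1$, such that
\begin{equation}\label{relB}
x_ix_j=c_{ij}x_1x_2,\qquad x_iy=0\ \ (i>N+1),\qquad x_iy_j=c_{ij}'x_1x_2y,\qquad y^2=yy_j=y_iy_j=0.
\end{equation}
These equations imply $x_ix_jx_l=c_{ij}c_{2l}x_1^2x_2=0$, and then $x_ix_jy_l=0$. They therefore reduce every monomial to a multiple of a basis element, so they present $B$. There is one nontrivial equation for each quadratic monomial in the $3N-4$ variables $x_i,y,y_j$, except for $x_1x_2$ and $x_1y,\dots,x_{N+1}y$. This makes $r_N$ equations, and their quadratic parts are linearly independent.

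Since the standard system generates $B$ and spans $\bar A_1^0$, it generates $\bar A$ by induction on the order, and then $A$ by induction on the weight. The images of $\mm^2$ in $A_1^0$ and $A_1^1$ are $(E_4,E_6)A_1^0$ and $(E_4,E_6)A_1^1+yA_1^0$. Modulo these, the $f_iT$ and the $y_j$ are linearly independent. In order $0$ the only relations are the multiples of $y^2-\Delta^2$. Hence $J\subset\mm^2$.

After a linear change of the variables belonging to the $f_iT$, we may assume that they map to $\beta,\gamma,x_1,\dots,x_{2N-2}$. Let $\mathfrak a\subset P$ be generated by the four variables belonging to $E_4,E_6,\beta,\gamma$. They form a regular sequence on $P/J$, so $J\cap\mathfrak a=\mathfrak aJ$. Thus $J/\mathfrak aJ$ is the ideal of $P/\mathfrak a$ generated by \eqref{relB}. It follows that $J/\mm J$ has dimension $r_N$ and injects into $\mm^2/\mm^3$. By Nakayama's lemma, homogeneous representatives of a basis of $J/\mm J$ generate $J$.

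Each of these has a nonzero quadratic part, so its weight is at most $32$. By \eqref{relB}, the square of the variable of weight $16$ occurs in one of them. Finally, an element of $J\subset\mm^2$ of weight less than $16$ cannot involve $y$ or the $y_j$. It has no component of order $0$ or $1$, because $E_4,E_6$ are algebraically independent and the $f_i$ are linearly independent over $R$.
\end{proof}

The passage from $A$ to paramodular forms is the usual argument with initial terms.

\begin{prop}\label{lift}
Let $F_1,\dots,F_{3N}$ be paramodular forms, each of pure parity, whose leading terms are a standard system. Then $M_*(K(N))$ is minimally presented by the $F_i$ and by $r_N$ relations, whose weights are those of the generators of $J$.
\end{prop}

\begin{proof}
All forms and polynomials in this proof have pure weight and parity. If $p\in P$ has lowest component $p_m$ of order $m$, then $p(F_1,\dots,F_{3N})$ has order at least $m$, and its $m$th Fourier--Jacobi coefficient is represented by the image of $p_m$ in $A$.

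Let $F$ have order $m$. By Propositions~\ref{leading}(i) and \ref{presA}, we can raise its order by subtracting a polynomial of order $m$ in the $F_i$. Only finitely many orders occur in $A$ in each weight, so after finitely many steps we reach zero. Thus $F$ is a polynomial in the $F_i$ whose terms all have order at least $m$. In particular the $F_i$ generate.

Now let $\rho$ be one of the $r_N$ generators of $J$, and apply this to the form $\rho(F_1,\dots,F_{3N})$, which is zero or has larger order than $\rho$. We obtain a relation
$$\tilde\rho=\rho+(\text{terms of higher order})$$
among the $F_i$. The lowest component of an arbitrary relation lies in $J$, so it can be removed by subtracting a combination of the $\tilde\rho$. This process also terminates, and so the $\tilde\rho$ generate all relations.

No $\tilde\rho$ has a linear term. If $\rho$ has positive order, this is because the variables have order at most $1$. If $\rho$ has order $0$, it is because the weight of $\rho$ is at least $24$. So the $F_i$ are minimal generators. A linear dependence among the quadratic parts of the $\tilde\rho$ would give one among those of the $\rho$, by taking the terms of lowest order. So the relations are minimal as well.
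\end{proof}

It remains to exhibit the $F_i$. Our inputs to the Borcherds lift are polynomials in four standard weak Jacobi forms of weight $0$ with integral coefficients \cite{GN}, where $\varphi_j$ has index $j$:
\begin{align*}
\varphi_1&=X\theta_1^2=\zeta^{\pm1}+10+(10\zeta^{\pm2}-64\zeta^{\pm1}+108)q+O(q^2),\\
\varphi_2&=Z\theta_1^4=\zeta^{\pm1}+4+(\zeta^{\pm3}-8\zeta^{\pm2}-\zeta^{\pm1}+16)q+O(q^2),\\
\varphi_3&=Y^2\theta_1^6=\zeta^{\pm1}+2+(-2\zeta^{\pm3}-2\zeta^{\pm2}+2\zeta^{\pm1}+4)q+O(q^2),\\
\varphi_4&=\psi\theta_1^8=\zeta^{\pm1}+1+(-\zeta^{\pm4}-\zeta^{\pm3}+\zeta^{\pm1}+2)q+O(q^2).
\end{align*}
In the tables below, the singular part of an input consists of its terms $q^a\zeta^b$ with $|b|\le N$ and $b^2\ge4Na$. The leading term of the product follows from this and \eqref{weier}. We normalize the signs of the products to agree with the tables.

\section{Paramodular forms of level $5$}

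Here $d=1$. Let $b_{12}$ be the product of Example~\ref{leech}, and let $b_5$ and $b_8$ be the Borcherds products of $\varphi_2\varphi_3$ and $4\varphi_2\varphi_3-2\varphi_1\varphi_4$. The other generators are defined in Tables 1 and 2.

\begin{longtable}{|l|l|l|l|}
\caption{Borcherds products of level 5}\\ \hline
Name&Singular part of the input&Divisor&Leading term\\ \hline
$b_5$&$10+6\zeta^{\pm1}+\zeta^{\pm2}$&$7\HH_1+\HH_4$&$YT$\\ \hline
$b_8$&$16+2\zeta^{\pm1}+2\zeta^{\pm2}+2q\zeta^{\pm5}$&$4\HH_1+2\HH_4+2\HH_5$&$Y^2T$\\ \hline
$b_{12}$&$q^{-1}+24+2q\zeta^{\pm5}$&$3\HH_5+\HH_{20}$&$y$\\ \hline
\multicolumn{2}{|l|}{$b_{14}=b_5^2b_{12}/b_8$}&$10\HH_1+\HH_5+\HH_{20}$&$Ty$\\ \hline
\end{longtable}

\begin{longtable}{|l|l|l|}
\caption{Gritsenko lifts and quotients of level 5}\\ \hline
Form&Leading term&Vanishing on $(\HH_1,\HH_4)$ at least\\ \hline
$g_6=\GG(Z)$&$ZT$&$(6,0)$\\ \hline
$g_7=\GG(XY)$&$XYT$&$(5,1)$\\ \hline
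$g_8=\GG(XZ-10Y^2)$&$(XZ-10Y^2)T$&$(4,0)$\\ \hline
$g_{10}=\GG(4Z^2-3XY^2)$&$(4Z^2-3XY^2)T$&$(2,0)$\\ \hline
$h_9=g_6b_8/b_5$&$YZT$&$(3,1)$\\ \hline
$h_{10}=g_7b_8/b_5$&$XY^2T$&$(2,2)$\\ \hline
$h_{11}=g_6g_7b_8/b_5^2$&$XYZT$&$(1,1)$\\ \hline
$h_{12}=g_7^2b_8/b_5^2$&$X^2Y^2T$&$(0,2)$\\ \hline
$h_{16}=g_7b_{14}/b_5$&$XTy$&$(8,0)$\\ \hline
\end{longtable}

The last column comes from Proposition~\ref{leading}(ii) and Table 1. Every denominator in Table 2 is a power of $b_5$, which vanishes only on $\HH_1$ and $\HH_4$. So this column shows that the $h_k$ are holomorphic.

\begin{proof}[Proof of Theorem~\ref{thm5}]
The leading terms of $b_5,g_7,b_8,h_9,h_{10},h_{11},h_{12}$ are $YT$ times the monomials
$$1,\ X,\ Y,\ Z,\ XY,\ XZ,\ X^2Y$$
of weights $0,2,3,\dots,7$. Those of $g_6,g_8,g_{10}$ are congruent to $ZT$, $XZT$, $4Z^2T$ modulo $Y$. By Lemma~\ref{basis}, these ten forms give a basis of $L(1,10)$. The remaining forms $\EE_4,\EE_6,b_{12},b_{14},h_{16}$ have leading terms $E_4,E_6,y,Ty,XTy$. So we have a standard system. Propositions~\ref{presA} and \ref{lift} give a minimal presentation with $59$ relations, the largest weight being $32$.

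The monomials of order at least $2$ and weight at most $12$ are $b_5^2,b_5g_6,g_6^2,b_5g_7$. Their leading terms are $T^2$ times $Y^2,YZ,Z^2,XY^2$, which are linearly independent. So $J$ is zero in weights up to $12$. The identity $Z\cdot XY=Y\cdot(XZ-10Y^2)+10\,Y\cdot Y^2$ gives a nonzero element of $J$ of weight $13$.
\end{proof}

\section{Paramodular forms of level $7$}

Here $d=2$. Let $b_{12}^{anti}$ be the product of Example~\ref{leech}, and let $b_4,b_6,b_7,b_{10}$ be the Borcherds products of
\begin{gather*}
2\varphi_3\varphi_4,\qquad\varphi_2^2\varphi_3-10\varphi_3\varphi_4,\qquad\varphi_2^2\varphi_3-\varphi_1\varphi_2\varphi_4+8\varphi_3\varphi_4,\\
\varphi_1^2(\varphi_2\varphi_3-\varphi_1\varphi_4)+30\varphi_1\varphi_2\varphi_4-25\varphi_2^2\varphi_3-94\varphi_3\varphi_4,
\end{gather*}
respectively. The other generators are defined in Tables 3 and 4.

\begin{longtable}{|l|l|l|l|}
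\caption{Borcherds products of level 7}\\ \hline
Name&Singular part of the input&Divisor&Leading term\\ \hline
$b_4$&$8+6\zeta^{\pm1}+2\zeta^{\pm2}$&$8\HH_1+2\HH_4$&$Y^2T$\\ \hline
$b_6$&$12+5\zeta^{\pm1}+\zeta^{\pm3}$&$6\HH_1+\HH_9$&$\psi T$\\ \hline
$b_7$&$14+2\zeta^{\pm1}+3\zeta^{\pm2}+q\zeta^{\pm6}$&$5\HH_1+3\HH_4+\HH_8$&$Y^3T$\\ \hline
$b_{10}$&$20-2\zeta^{\pm1}+4\zeta^{\pm2}+q\zeta^{\pm7}$&$2\HH_1+4\HH_4+\HH_{21}$&$Y^4T$\\ \hline
$b_{12}^{anti}$&$q^{-1}+24+q\zeta^{\pm6}$&$\HH_8+\HH_{28}$&$y$\\ \hline
\multicolumn{2}{|l|}{$b_9=b_6b_7/b_4$}&$3\HH_1+\HH_4+\HH_8+\HH_9$&$Y\psi T$\\ \hline
\multicolumn{2}{|l|}{$b_{12}^{sym}=b_6b_{10}/b_4$}&$2\HH_4+\HH_9+\HH_{21}$&$Y^2\psi T$\\ \hline
\multicolumn{2}{|l|}{$b_{13}=b_4^2b_{12}^{anti}/b_7$}&$11\HH_1+\HH_4+\HH_{28}$&$YTy$\\ \hline
\end{longtable}

\begin{longtable}{|l|l|l|}
\caption{Gritsenko lifts and quotients of level 7, where $W=XZ-10Y^2$}\\ \hline
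Form&Leading term&Vanishing on $(\HH_1,\HH_4)$ at least\\ \hline
$g_5=\GG(YZ)$&$YZT$&$(7,1)$\\ \hline
$g_6=\GG(XY^2)$&$XY^2T$&$(6,2)$\\ \hline
$g_7=\GG(YW)$&$YWT$&$(5,1)$\\ \hline
$g_8=\GG(Y^2Z-X\psi)$&$(Y^2Z-X\psi)T$&$(4,0)$\\ \hline
$g_{10}=\GG(Z\psi-Y^4)$&$(Z\psi-Y^4)T$&$(2,0)$\\ \hline
$h_8=g_6^2/b_4$&$X^2Y^2T$&$(4,2)$\\ \hline
$h_9=g_6g_7/b_4$&$XYWT$&$(3,1)$\\ \hline
$h_{11}=g_6^2g_7/b_4^2$&$X^2YWT$&$(1,1)$\\ \hline
$h_{14}=g_5b_{13}/b_4$&$ZTy$&$(10,0)$\\ \hline
$h_{15}=g_6b_{13}/b_4$&$XYTy$&$(9,1)$\\ \hline
$h_{16}=g_7b_{13}/b_4$&$WTy$&$(8,0)$\\ \hline
\end{longtable}

Since $b_4$ vanishes only on $\HH_1$ and $\HH_4$, the last column again shows that the $h_k$ are holomorphic.

\begin{proof}[Proof of Theorem~\ref{thm7}]
We check that the fourteen generators of order $1$ and parity $0$ give a basis of $L(2,14)$. From \eqref{weier} we find
\begin{align*}
XYW&=14XY^3-96Y\psi+E_4YZ,\\
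X^2YW&=8X^2Y^3+3E_4YW+12E_4Y^3-2E_6YZ.
\end{align*}
The polynomials $Y\psi,YZ,YW,Y^3$ belong to $b_9,g_5,g_7,b_7$. So for this purpose we may replace the leading terms of $h_9$ and $h_{11}$ by $XY^3T$ and $X^2Y^3T$. Omitting $T$, the fourteen terms are then
\begin{align*}
b_4,g_6,b_7,h_8,h_9,b_{10},h_{11},b_{12}^{sym}&:\quad Y^2\cdot(1,\ X,\ Y,\ X^2,\ XY,\ Y^2,\ X^2Y,\ \psi),\\
g_5,g_7,b_9&:\quad Y\cdot(Z,\ W,\ \psi),\\
b_6,g_8,g_{10}&:\quad\psi,\ \ Y^2Z-X\psi,\ \ Z\psi-Y^4.
\end{align*}
We have $\varpi(\psi)=3u^8$, and $W\equiv XZ$, $\psi\equiv-Z^2/4$ modulo $Y$. So this is a basis by Lemma~\ref{basis}. The forms $b_{13},h_{14},h_{15},h_{16}$ give $Y,Z,XY,XZ$ modulo $I^2$, and $\EE_4,\EE_6,b_{12}^{anti}$ give $E_4,E_6,y$. So we have a standard system. Propositions~\ref{presA} and \ref{lift} give a minimal presentation with $144$ relations, the largest weight being $32$.

The only monomials of order at least $2$ and weight at most $9$ are $b_4^2$ and $b_4g_5$, which have different weights. So $J$ is zero in weights up to $9$. The identity $(YZ)^2=Y^2\cdot XY^2-4\,Y^2\cdot\psi$ gives a nonzero element of $J$ of weight $10$.
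\end{proof}

\begin{rem}
Up to scalars, our generators are exactly those of \cite{W}. The Borcherds products have the same divisors as there, and the $h_k$ are the same quotients. With $p=\zeta-2+\zeta^{-1}$, the coefficient of $q$ in the input of $\GG(f)$ is
$$p^Nf\Big(\frac{p+12}{p},\ \frac{\zeta^{-1}-\zeta}{p^2},\ \frac{p+6}{p^2}\Big),$$
and for our nine lifts this agrees with Tables 2 and 4 of \cite{W}. Two Jacobi cusp forms with the same coefficient of $q$ differ by $\Delta^2$ times a weak Jacobi form, so they are equal if their weight is less than $24-2N$. This leaves $g_{10}$ in level $7$, where the difference is a multiple of $\Delta^2\theta_1^{14}$. It is zero because neither input contains $q^2\zeta^7$; for ours this follows from $Z\psi-Y^4\in I^3$.
\end{rem}

The dimension formula, which is an input in \cite{W}, is here a consequence.

\begin{cor}
For $N=5,7$,
$$(1-t^4)(1-t^6)\sum_{k\ge0}\dim M_k(K(N))\,t^k=t+t^{13}+\frac1{1-t}\left(\frac{(1+t^2)(1+t^3)(1+t^9)}{1-t^{6-d}}-\frac{t+t^9}{1-t^2}-\frac{t+t^{13}}{1-t^{12}}\right).$$
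\end{cor}

\begin{proof}
The leading terms span $A$, so $A$ and $M_*(K(N))$ have the same Hilbert series. The weights of the basis in Lemma~\ref{basis} have the generating function
$$\frac{t^{3e}(1+t^2)(1+t^3)-t^{4e}(t+t^3+t^5)-t^{n+1}}{1-t}.$$
Set $e=dm-\delta$ and $n=2Nm$, multiply by $t^{(12-2N)m+12\delta}$, and sum over $m$ and $\delta$. For $m=0$ the fraction equals $1-t$ in place of the correct value $1$, which accounts for the term $t+t^{13}$.
\end{proof}

\end{document}
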